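\documentclass[a4paper,11pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vpi}{\varpi}
\newcommand{\af}{\mathrm{af}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sell}{\ell^{\frac{\infty}{2}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\vtl}{\vartriangleleft}
\DeclareMathOperator{\ed}{end}
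\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\QBG}{QBG}

\title{\Large\bf A short proof of the identities of inverse Chevalley type\\
for level-zero Demazure submodules in type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a minuscule weight $\mu$ in type $C$, Kouno, Naito and Orr expanded $e^{\mu}\gch V_x^-(\lambda)$ as a finite combination of graded characters of level-zero Demazure submodules. For half of these weights they also found a cancellation-free expansion. We give a short proof of all of these identities. In place of the general Chevalley formula, it uses the Demazure character formula and the two-term formula for a Schubert divisor. The main step is one commutation relation for quantum Bruhat operators. The cancellation-free expansion is then a telescoping sum.
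\end{abstract}

\section{Introduction}

Our aim is to give a short proof of the three main theorems of Kouno--Naito--Orr \cite{KNO} on the graded characters of level-zero Demazure submodules in type $C_n$.

Let $\Fg$ be a simple Lie algebra with weight lattice $P$, Weyl group $W$ and affine Weyl group $W_\af$. A dominant weight $\lambda$ and an element $x\in W_\af$ determine a Demazure submodule $V_x^-(\lambda)$ of a level-zero extremal weight module over the quantum affine algebra. An identity of Chevalley type expands $\gch V_x^-(\lambda+\mu)$ in the products $e^\nu\gch V_y^-(\lambda)$. Such identities are due to Kato--Naito--Sagaki \cite{KNS} for dominant $\mu$, to Naito--Orr--Sagaki \cite{NOS} for anti-dominant $\mu$, and to Lenart--Naito--Sagaki \cite{LNS} and Kouno--Lenart--Naito \cite{KLN} in general. An identity of inverse Chevalley type goes the other way: it expands $e^\nu\gch V_x^-(\lambda)$ in the characters $\gch V_y^-(\lambda+\mu)$. In simply-laced types, this problem was treated in \cite{O,KNOS,LNOS} in the $K$-group of the semi-infinite flag manifold. The type $C$ identities of \cite{KNO} were later used by Kouno--Naito \cite{KN} to present the quantum $K$-ring of the flag manifold.

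Let $\Fg$ be of type $C_n$. Its minuscule weights $\ve_m$ are indexed by $[\ol n]=\{1<\dots<n<\ol n<\dots<\ol 1\}$, where $\ve_{\ol k}=-\ve_k$. We put $\gch V_x^-(\lambda):=0$ when $\lambda$ is not dominant. For a fixed $\lambda$, and for $j\in[\ol n]$, we abbreviate
\begin{equation}\label{eq:H}
H_j(wt_\xi):=q^{\pair{\ve_j}{\xi}}\sum_{B\in\CA(w,\Theta_{\ol j})}(-1)^{|B|}\gch V^-_{\ed(B)t_{\xi+\down(B)}}(\lambda+\ve_j).
\end{equation}
The remaining notation is explained in Sections~\ref{sec:setting} and~\ref{sec:results}.

\begin{ithm}[= Theorem~\ref{thm:IC}]\label{ithm:1}
For $\lambda\in P^+$, $x=wt_\xi\in W_\af$ and $m\in[\ol n]$,
\begin{align*}
e^{w\ve_m}\gch V_x^-(\lambda)=H_m(x)+\sum_{j<m}\ &\sum_{(j_1,\dots,j_r)\in\CS_{m,j}}\ \sum_{A_1\in\CA_w^{m,j_1}}\cdots\sum_{A_r\in\CA_{\ed(A_{r-1})}^{j_{r-1},j_r}}\\
&(-1)^{|A_1|+\dots+|A_r|-r}\,H_j\bigl(\ed(A_r)t_{\xi+\down(A_1)+\dots+\down(A_r)}\bigr).
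\end{align*}
\end{ithm}

\begin{ithm}[= Theorem~\ref{thm:CF}]\label{ithm:2}
For $\lambda\in P^+$, $x=wt_\xi\in W_\af$ and $1\le m\le n$, we have the cancellation-free identity
\[
e^{w\ve_m}\gch V_x^-(\lambda)=\sum_{j=1}^m H_j\bigl(\ed(\bp_{m,j}(w))t_{\xi+\wt(\bp_{m,j}(w))}\bigr).
\]
\end{ithm}

Theorem~\ref{ithm:1} is \cite[Theorem~1]{KNO} for unbarred $m$ and \cite[Theorem~2]{KNO} for barred $m$. Theorem~\ref{ithm:2} is \cite[Theorem~3]{KNO}. The dominance assumptions made there on the weights $\lambda\pm\ve_k$ are not needed here. We do not address the conjecture of \cite{KNO} on a cancellation-free form for barred $m$.

The proof in \cite{KNO} starts from the Chevalley formula for arbitrary weights. It constructs a reduced alcove path for $\ve_k$, evaluates the formula on that path, and applies a six-case involution to reach an auxiliary identity. Three inductions then give the three theorems. The last of them needs a second involution and several lemmas on edges of the quantum Bruhat graph.

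We reach the same auxiliary identity (Proposition~\ref{prop:key}) directly. At $x=e$ it is the divisor formula, and its two sides obey the same recursion under Demazure operators. The recursion comes from a single commutator (Lemma~\ref{lem:comm}). Both halves of Theorem~\ref{ithm:1} follow by iterating the auxiliary identity. Theorem~\ref{ithm:2} follows from it by telescoping, without passing through Theorem~\ref{ithm:1}. No alcove paths, Yang--Baxter moves, infinite sums or involutions occur. The facts about characters that we quote are the three in Proposition~\ref{prop:facts}, none of which involves the quantum Bruhat graph.

Several ideas come from earlier work. The auxiliary identity and its iteration are from \cite[Section~5]{KNO}. Proving a character identity at $x=e$ and spreading it along simple reflections is the strategy of \cite{NOS}, where it is carried out with semi-infinite Lakshmibai--Seshadri paths. Demazure operators also underlie the nil-DAHA approach of \cite{O,KNOS}. Quantum Bruhat operators were introduced in \cite{BFP}, and products of Bruhat operators were used in \cite{LP} to prove the Chevalley formula for $G/B$. Lemma~\ref{lem:comm} is an operator form of the diamond lemma of \cite{LNSSS}, and the edge criterion in Lemma~\ref{lem:edge} is part of \cite[Proposition~5.7]{L}. We prove both lemmas in full.

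Section~\ref{sec:setting} sets up the combinatorics, and Section~\ref{sec:Demazure} lists the quoted facts about characters. The results are stated in Section~\ref{sec:results} and proved in Sections~\ref{sec:proofIC} and~\ref{sec:proofCF}.

\section{Basic setting}\label{sec:setting}

We write $\chi(\mathrm{S})=1$ if the statement $\mathrm{S}$ is true, and $\chi(\mathrm{S})=0$ otherwise.

\subsection{Type \texorpdfstring{$C$}{C} root system}

We have $P=\bigoplus_{k=1}^n\BZ\ve_k$, and the coroot lattice $Q^\vee$ has the dual basis $\ve_1^\vee,\dots,\ve_n^\vee$. The set $\Delta^+$ of positive roots in the root system $\Delta$ consists of
\[
(i,j):=\ve_i-\ve_j,\qquad (i,\ol j):=\ve_i+\ve_j\quad(i<j),\qquad (i,\ol i):=2\ve_i .
\]
The simple roots are $\alpha_i=(i,i+1)$ for $i<n$, and $\alpha_n=(n,\ol n)$. The fundamental weights are $\vpi_k=\ve_1+\dots+\ve_k$, and we put $\vpi_0:=0$. Let $P^+$ be the set of dominant weights and $\rho$ the half-sum of the positive roots. The bar is an involution of $[\ol n]$, and $W$ permutes $[\ol n]$ by $w\ve_p=\ve_{w(p)}$. Note that $\pair{\ve_p}{\gamma^\vee}\in\{0,\pm1\}$ for every root $\gamma$.

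\subsection{The affine Weyl group}

Let $I_\af=\{0,1,\dots,n\}$ and $\alpha_0=\delta-2\ve_1$, with $\delta$ the null root. The group $W_\af=W\ltimes Q^\vee$ acts on $P\oplus\BZ\delta$. It fixes $\delta$, and $wt_\xi\nu=w\nu-\pair{\nu}{\xi}\delta$ for $\nu\in P$. Let $\cl:P\oplus\BZ\delta\to P$ be the projection; we call $\cl\nu$ the classical part of $\nu$. For $\eta\in\Delta$, the affine root $\eta+k\delta$ is positive if and only if $k\ge\chi(\eta<0)$, and its reflection is $s_\eta t_{k\eta^\vee}$. For $x=wt_\xi$ and $i\in I_\af$, put
\[
\sell(x):=\ell(w)+2\pair{\rho}{\xi},\qquad \beta_i(x):=\cl(x^{-1}\alpha_i)\in\Delta .
\]
The following facts about the semi-infinite length $\sell$ are well known.

\begin{lem}\label{lem:length}
\begin{enumerate}
\item[\rm(1)] We have $\sell(s_ix)=\sell(x)+\sgn\beta_i(x)$.
\item[\rm(2)] For each $w\in W$, some $wt_\xi$ can be reached from $e$ by steps $x\mapsto s_ix$ with $\beta_i(x)<0$.
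\end{enumerate}
\end{lem}

\begin{proof}
An inversion of $x=wt_\xi$ is a positive affine root that $x$ makes negative. For $\gamma\in\Delta^+$, put $c_\gamma:=\pair{\gamma}{\xi}+\chi(w\gamma<0)$. Then $x$ has $\max(\pm c_\gamma,0)$ inversions with classical part $\pm\gamma$. So $\ell(x)=\sum_\gamma|c_\gamma|$, while $\sell(x)=\sum_\gamma c_\gamma$ counts each inversion with the sign of its classical part. Passing to $s_ix$ either adds the inversion $x^{-1}\alpha_i$ or removes the inversion $-x^{-1}\alpha_i$. This gives (1). If $\xi$ is regular anti-dominant, then $\sell(x)=-\ell(x)$. Hence $\sell$ drops at every step when we build $x$ from a reduced word, starting at its right end. This gives (2).
\end{proof}

\subsection{The quantum Bruhat graph}

The graph $\QBG(W)$ of \cite{BFP} has vertex set $W$. For $\gamma\in\Delta^+$, it has an edge $w\xrightarrow{\gamma}ws_\gamma$ when $\ell(ws_\gamma)-\ell(w)$ equals $1$ (a Bruhat edge) or $1-2\pair{\rho}{\gamma^\vee}$ (a quantum edge). For a directed path $\bp$, let $\ed(\bp)$ be its last vertex, and let $\wt(\bp)$ be the sum of $\gamma^\vee$ over the labels $\gamma$ of its quantum edges.

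For $x=wt_\xi$ and $\gamma\in\Delta^+$, let $\eta$ be the affine root with $\cl\eta=w\gamma$ and $\eta>0>\eta-\delta$. Put
\begin{equation}\label{eq:xgamma}
x^\gamma:=s_\eta x=ws_\gamma t_{\xi+\chi(w\gamma<0)\gamma^\vee}.
\end{equation}
If $w\gamma>0$, then $\ell(ws_\gamma)>\ell(w)$. If $w\gamma<0$, then $0<\ell(w)-\ell(ws_\gamma)\le\ell(s_\gamma)\le2\pair{\rho}{\gamma^\vee}-1$, by the standard bound on the length of a reflection. Therefore
\begin{equation}\label{eq:up}
\sell(x^\gamma)\ge\sell(x)+1,\quad\text{with equality if and only if $w\xrightarrow{\gamma}ws_\gamma$ is an edge.}
\end{equation}

\subsection{Admissible subsets}

Let $\Gamma$ be a finite sequence of positive roots. A set $A$ of positions in $\Gamma$ is \emph{$w$-admissible} if the roots in these positions, read from left to right, label a directed path $\bp$ that starts at $w$. We then put $\ed(A):=\ed(\bp)$ and $\down(A):=\wt(\bp)$. These sets, including the empty one, form $\CA(w,\Gamma)$. For $x=wt_\xi$, we write
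\[
x_A:=\ed(A)t_{\xi+\down(A)}.
\]
Thus $x_A$ is obtained from $x$ by applying \eqref{eq:xgamma} along $\bp$.

\subsection{Specific chains of roots}

For $1\le k\le n$, put
\begin{align*}
\Theta_k&:=\bigl((1,k),\dots,(k-1,k)\bigr),\\
\Theta_{\ol k}&:=\bigl((1,\ol k),\dots,(k-1,\ol k),\ (k,\ol{k+1}),\dots,(k,\ol n),\ (k,\ol k),\ (k,n),\dots,(k,k+1)\bigr).
\end{align*}
These are the sequences $\Theta_k$ and $\Gamma_k(k)$ of \cite{KNO}. We have dropped the signs of the roots, which play no role in admissibility. For each $p\in[\ol n]$, the sequence $\Theta_p$ lists the positive roots $\gamma$ with $\pair{\ve_p}{\gamma^\vee}=-1$. If it is nonempty, then its last entry is its only simple root.

Consider the words $u_k:=s_{k-1}\cdots s_1$ and $u_{\ol k}:=s_k\cdots s_{n-1}s_ns_{n-1}\cdots s_1$. Write $u_p=s_{i_1}\cdots s_{i_d}$. Then $u_p(1)=p$, and $p$ is the $(d+1)$-st element of $[\ol n]$. Letting the initial subwords act on the simple roots, we find
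\begin{equation}\label{eq:inv}
\Theta_p=(\gamma_d,\dots,\gamma_1),\qquad\text{where }\gamma_h:=s_{i_1}\cdots s_{i_{h-1}}\alpha_{i_h}.
\end{equation}

\begin{lem}\label{lem:tri}
If $A\in\CA(w,\Theta_p)$ is nonempty, then $\ed(A)^{-1}w\ve_p=\ve_l$ for some $l<p$.
\end{lem}

\begin{proof}
By \eqref{eq:inv}, the element $\ed(A)^{-1}wu_p$ is obtained from the word $u_p$ by deleting $|A|$ letters. A simple reflection moves each element of the chain $[\ol n]$ by at most one place. So a word with fewer than $d$ letters sends $1$ to some $l<p$.
\end{proof}

\section{Level-zero Demazure submodules over quantum affine algebras}\label{sec:Demazure}

\subsection{Graded characters and Demazure operators}

For $\lambda\in P^+$, let $V(\lambda)$ be Kashiwara's extremal weight module \cite{Kas94} over the untwisted quantum affine algebra $U_{\mathsf q}(\Fg_\af)$, with extremal vectors $v_x$ for $x\in W_\af$. The level-zero Demazure submodule is $V_x^-(\lambda):=U_{\mathsf q}^-(\Fg_\af)v_x$. Its graded character is its character written with $q=e^\delta$. The weights of $V(\lambda)$ have only finitely many classical parts \cite{Kas02}, so this character lies in $\CR:=\BZ(\!(q^{-1})\!)[P]$. For $\lambda\in P$, define $F_\lambda:W_\af\to\CR$ by
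\[
F_\lambda(x):=\gch V_x^-(\lambda)\quad\text{if }\lambda\in P^+,\qquad F_\lambda:=0\quad\text{otherwise}.
\]

For $i\in I_\af$, the Demazure operator on $\CR$ is given by
\[
D_ig:=\frac{g-e^{\alpha_i}s_i(g)}{1-e^{\alpha_i}},\qquad\text{so that}\qquad (D_i-1)g=e^{\alpha_i}\,\frac{g-s_i(g)}{1-e^{\alpha_i}} .
\]
Let $\nu\in P\oplus\BZ\delta$ be such that $c:=\pair{\nu}{\alpha_i^\vee}\in\{0,\pm1\}$. Substituting $s_i\nu=\nu-c\alpha_i$ in these two formulas gives
\begin{equation}\label{eq:leibniz}
\bigl(D_i-\chi(c=-1)\bigr)(e^\nu g)=e^{s_i\nu}\bigl(D_i-\chi(c=1)\bigr)g .
\end{equation}

\subsection{Three known identities}

\begin{prop}\label{prop:facts}
Let $\lambda\in P$ and $x\in W_\af$.
\begin{enumerate}
\item[\rm(1)] {\rm(Translation)} For $\zeta\in Q^\vee$, we have $F_\lambda(xt_\zeta)=q^{-\pair{\lambda}{\zeta}}F_\lambda(x)$.
\item[\rm(2)] {\rm(Demazure character formula)} For $i\in I_\af$, we have $D_iF_\lambda(x)=F_\lambda(s_ix)$ if $\beta_i(x)<0$, and $D_iF_\lambda(x)=F_\lambda(x)$ if $\beta_i(x)>0$.
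\item[\rm(3)] {\rm(Divisor formula)} For $1\le k\le n$, we have $F_\lambda(e)-F_\lambda(s_k)=e^{\vpi_k}F_{\lambda-\vpi_k}(e)$.
\end{enumerate}
\end{prop}

All three statements read $0=0$ if $\lambda\notin P^+$, so let $\lambda\in P^+$. Part (1) is \cite[Proposition~D.1]{KNS}. Part (2) expresses the string property of Demazure crystals. See \cite[Section~2.8]{Kas05}, \cite[Section~4]{Kat18} and \cite[Section~2.4]{MRY}, up to exchanging the two Borel subalgebras, and \cite[Section~6]{NOS} for the present conventions.

Part (3) is the character form of the fact that one Pl\"ucker coordinate cuts out a semi-infinite Schubert divisor \cite[Lemma~1.14]{Kat25}. If $\pair{\lambda}{\alpha_k^\vee}>0$, it is \cite[Corollary~4]{NOS} for $x=e$ and the weight $\vpi_k$. This initial case is proved on its own in \cite[Section~5]{NOS}. If $\pair{\lambda}{\alpha_k^\vee}=0$, then $v_{s_k}=v_e$ and both sides vanish.

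\section{Main results}\label{sec:results}

Fix $\lambda\in P^+$, and let $H_j$ be as in \eqref{eq:H}.

\subsection{Identities of inverse Chevalley type}

For $j<m$ in $[\ol n]$, let $\CS_{m,j}$ be the set of sequences $(j_1,\dots,j_r)$ in $[\ol n]$ with $r\ge1$ and $m>j_1>\dots>j_r=j$. For $w\in W$ and $l<p$ in $[\ol n]$, put
\[
\CA_w^{p,l}:=\{A\in\CA(w,\Theta_p)\setminus\{\emptyset\}\mid \ed(A)^{-1}w\ve_p=\ve_l\}.
\]

\begin{thm}\label{thm:IC}
For $x=wt_\xi\in W_\af$ and $m\in[\ol n]$,
\begin{align*}
e^{w\ve_m}F_\lambda(x)=H_m(x)+\sum_{j<m}\ &\sum_{(j_1,\dots,j_r)\in\CS_{m,j}}\ \sum_{A_1\in\CA_w^{m,j_1}}\cdots\sum_{A_r\in\CA_{\ed(A_{r-1})}^{j_{r-1},j_r}}\\
&(-1)^{|A_1|+\dots+|A_r|-r}\,H_j\bigl(\ed(A_r)t_{\xi+\down(A_1)+\dots+\down(A_r)}\bigr).
\end{align*}
\end{thm}

For $m=\ol k$, the index $j$ runs over $\ol{k+1},\dots,\ol n$ and over $1,\dots,n$. These two ranges give the two multiple sums in \cite[Theorem~2]{KNO}.

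\subsection{Cancellation-free identities}

For $1\le j\le m\le n$ and $w\in W$, define a directed path $\bp_{m,j}(w)$ from $w$ as follows. If $j=m$, it has no edges. If $j<m$, let $k\ge j$ be the least index for which $(k,m)$ labels an edge out of $w$. Such a $k$ exists because $(m-1,m)$ is a simple root. The path consists of this edge followed by $\bp_{k,j}(ws_{(k,m)})$.

\begin{thm}\label{thm:CF}
For $x=wt_\xi\in W_\af$ and $1\le m\le n$,
\[
e^{w\ve_m}F_\lambda(x)=\sum_{j=1}^m H_j\bigl(\ed(\bp_{m,j}(w))t_{\xi+\wt(\bp_{m,j}(w))}\bigr).
\]
When the $H_j$ are expanded by \eqref{eq:H}, no symbol $\gch V_y^-(\lambda+\ve_j)$ occurs with both signs.
\end{thm}

\section{Proof of Theorem~\ref{thm:IC}}\label{sec:proofIC}

\subsection{A commutation relation}

For $\gamma\in\Delta^+$, $i\in I_\af$ and $\Psi\subset\Delta$, define operators on functions $f:W_\af\to\CR$ by
\begin{align*}
(\sQ_\gamma f)(x)&:=\chi\bigl(\sell(x^\gamma)=\sell(x)+1\bigr)\,f(x^\gamma),\\
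(\partial_if)(x)&:=\chi(\beta_i(x)<0)\,f(s_ix),\\
(\sE_i^\Psi f)(x)&:=\chi(\beta_i(x)\in\Psi)\,f(x).
\end{align*}
The operator $D_i$ acts on the values of $f$, so it commutes with all of them. Since $\beta_i(x^\gamma)=s_\gamma\beta_i(x)$, we have
\begin{equation}\label{eq:QE}
\sQ_\gamma\sE_i^\Psi=\sE_i^{s_\gamma\Psi}\sQ_\gamma .
\end{equation}

\begin{lem}\label{lem:comm}
We have $\sQ_\gamma\partial_i-\partial_i\sQ_\gamma=\sE_i^{\{\gamma\}}-\sE_i^{\{-\gamma\}}$.
\end{lem}

\begin{proof}
We evaluate at $x$, with $\eta$ as in \eqref{eq:xgamma}. Recall from Lemma~\ref{lem:length}\,(1) that $\beta_i(x)<0$ means $\sell(s_ix)=\sell(x)-1$.

If $\beta_i(x)=\gamma$, then $\eta=\alpha_i$ and $x^\gamma=s_ix$. Hence $(\sQ_\gamma\partial_if)(x)=f(x)$ and $(\partial_i\sQ_\gamma f)(x)=0$.

If $\beta_i(x)=-\gamma$, then $(s_ix)^\gamma=x$ by the previous case, so $(\partial_i\sQ_\gamma f)(x)=f(x)$. Also $(\sQ_\gamma\partial_if)(x)=0$, because $\beta_i(x^\gamma)=\gamma>0$.

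Otherwise, neither $\eta$ nor $\eta-\delta$ is $\pm\alpha_i$, so $s_i\eta>0>s_i\eta-\delta$. It follows that $(s_ix)^\gamma=s_ix^\gamma$; call this element $z$. Each of the two products takes one step up and one step down from $x$ to $z$. So both vanish at $x$ unless $\sell(z)=\sell(x)$. If $\sell(z)=\sell(x)$, then \eqref{eq:up} gives
\[
\sell(s_ix)<\sell(z)=\sell(x)<\sell(x^\gamma).
\]
Both gaps equal $1$ by Lemma~\ref{lem:length}\,(1), and so both products take the value $f(z)$.
\end{proof}

With $\Theta_p=(\gamma_d,\dots,\gamma_1)$ as in \eqref{eq:inv}, put $\sG_p:=(1-\sQ_{\gamma_d})\cdots(1-\sQ_{\gamma_1})$. Expanding the product and using \eqref{eq:up}, we get
\begin{equation}\label{eq:G}
(\sG_pf)(x)=\sum_{A\in\CA(w,\Theta_p)}(-1)^{|A|}f(x_A)\qquad\text{for }x=wt_\xi .
\end{equation}

\begin{lem}\label{lem:rec}
Let $\lambda\in P$ and $p\in[\ol n]$. If $\beta:=\beta_i(x)<0$, then
\[
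(\sG_pF_\lambda)(s_ix)=\bigl(D_i-\chi(\pair{\ve_p}{\beta^\vee}=1)\bigr)\,(\sG_pF_\lambda)(x).
\]
\end{lem}

\begin{proof}
For $0\le h\le d$, put $\Psi_h:=s_{i_1}\cdots s_{i_h}\Delta^+$. Then
$\Psi_h=s_{\gamma_h}\Psi_{h-1}=(\Psi_{h-1}\setminus\{\gamma_h\})\cup\{-\gamma_h\}$.
So \eqref{eq:QE} and Lemma~\ref{lem:comm} give
\[
(1-\sQ_{\gamma_h})\bigl(\partial_i+\sE_i^{\Psi_{h-1}}\bigr)=\bigl(\partial_i+\sE_i^{\Psi_h}\bigr)(1-\sQ_{\gamma_h}).
\]
Proposition~\ref{prop:facts}\,(2) says that $D_iF_\lambda=(\partial_i+\sE_i^{\Psi_0})F_\lambda$. Applying $\sG_p$, we obtain
\[
D_i\sG_pF_\lambda=\bigl(\partial_i+\sE_i^{\Psi_d}\bigr)\sG_pF_\lambda .
\]
Now evaluate at $x$. The negative roots in $\Psi_d$ are $-\gamma_1,\dots,-\gamma_d$, which are exactly the negative roots $\beta$ with $\pair{\ve_p}{\beta^\vee}=1$.
\end{proof}

\subsection{The auxiliary identity}

The next statement contains \cite[Propositions~5.1 and~5.2]{KNO}.

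\begin{prop}\label{prop:key}
For $\lambda\in P$, $p\in[\ol n]$ and $x\in W_\af$,
\begin{equation}\label{eq:key}
e^{x\ve_p}\,(\sG_pF_\lambda)(x)=(\sG_{\ol p}F_{\lambda+\ve_p})(x).
\end{equation}
\end{prop}

\begin{proof}
Replacing $(\lambda,p)$ by $(\lambda+\ve_p,\ol p)$ gives an equivalent identity, so we may assume $p=k\le n$.

First let $x=e$. The edges out of $e$ are those labeled by simple roots. The only simple root in $\Theta_k$ (for $k\ge2$) is its last entry $\alpha_{k-1}$, and the only one in $\Theta_{\ol k}$ is its last entry $\alpha_k$. Hence, by Proposition~\ref{prop:facts}\,(3),
\[
(\sG_kF_\lambda)(e)=e^{\vpi_{k-1}}F_{\lambda-\vpi_{k-1}}(e),\qquad
(\sG_{\ol k}F_{\lambda+\ve_k})(e)=e^{\vpi_k}F_{\lambda-\vpi_{k-1}}(e).
\]
The first formula also holds for $k=1$, where $\sG_1=1$. Since $\ve_k=\vpi_k-\vpi_{k-1}$, this proves \eqref{eq:key} at $e$.

Next let $\beta:=\beta_i(x)<0$, and put $c:=\pair{\ve_k}{\beta^\vee}=\pair{x\ve_k}{\alpha_i^\vee}$. By Lemma~\ref{lem:rec}, the operator $D_i-\chi(c=-1)$ takes the right-hand side of \eqref{eq:key} at $x$ to the right-hand side at $s_ix$. It does the same to the left-hand side, because \eqref{eq:leibniz} and Lemma~\ref{lem:rec} give
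\[
\bigl(D_i-\chi(c=-1)\bigr)\bigl(e^{x\ve_k}(\sG_kF_\lambda)(x)\bigr)
=e^{s_ix\ve_k}\bigl(D_i-\chi(c=1)\bigr)(\sG_kF_\lambda)(x)
=e^{s_ix\ve_k}(\sG_kF_\lambda)(s_ix).
\]
So \eqref{eq:key} passes from $x$ to $s_ix$. By Lemma~\ref{lem:length}\,(2), for each $w\in W$ it holds at some $wt_\xi$. Finally, by Proposition~\ref{prop:facts}\,(1), replacing $x$ by $xt_\zeta$ multiplies both sides by $q^{-\pair{\lambda+\ve_k}{\zeta}}$. Hence \eqref{eq:key} holds for all $x$.
\end{proof}

For $x=wt_\xi$ we have $e^{x\ve_p}=q^{-\pair{\ve_p}{\xi}}e^{w\ve_p}$. So, by \eqref{eq:H} and \eqref{eq:G}, the identity \eqref{eq:key} reads
\begin{equation}\label{eq:key2}
e^{w\ve_p}\,(\sG_pF_\lambda)(x)=H_p(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:IC}]
Take $p=m$ in \eqref{eq:key2}, and isolate the term $A=\emptyset$ of \eqref{eq:G}. By Lemma~\ref{lem:tri},
\[
e^{w\ve_m}F_\lambda(x)=H_m(x)+\sum_{l<m}\ \sum_{A\in\CA_w^{m,l}}(-1)^{|A|-1}\,e^{\ed(A)\ve_l}F_\lambda(x_A).
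\]
Each product $e^{\ed(A)\ve_l}F_\lambda(x_A)$ is the left-hand side with $(x,m)$ replaced by $(x_A,l)$. Substitute the formula into itself repeatedly. The process stops because $l<m$, and the result is the stated identity.
\end{proof}

\section{Proof of Theorem~\ref{thm:CF}}\label{sec:proofCF}

Fix $x=wt_\xi$ and $m\le n$, and put $a:=w(m)$. We view $v\in W$ as the sequence $v(1),\dots,v(n)$. Let $\vtl$ be the total order on $[\ol n]$ that lists first the elements $>a$ and then the elements $\le a$, each group in its usual order. Thus $a$ is the largest element for $\vtl$. Put
\[
\phi(v):=\sum_{i=1}^n\chi(v(i)>a)\,\ve_i^\vee .
\]

\begin{lem}\label{lem:edge}
Let $v\in W$ and $k<l\le n$ satisfy $v(k)\vtl v(l)$, and put $v':=vs_{(k,l)}$. Then $v\xrightarrow{(k,l)}v'$ is an edge if and only if no $i$ with $k<i<l$ satisfies $v(k)\vtl v(i)\vtl v(l)$. Such an edge has weight $\phi(v)-\phi(v')$.
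\end{lem}

\begin{proof}
Let $N$ be the number of $i$ with $k<i<l$ for which $v(i)$ lies between $v(k)$ and $v(l)$ in the usual order. The reflection $s_{(k,l)}$ permutes the roots $(i,\ol j)$, $i\le j$. So $\ell(v')-\ell(v)$ is the change in the number of inversions of the sequence $v(1),\dots,v(n)$. This is $2N+1$ if $v(k)<v(l)$, and $-(2N+1)$ otherwise.

If $v(k)<v(l)$, then $v(k)$ and $v(l)$ lie in the same group, so $\phi(v)=\phi(v')$. We have an edge, necessarily a Bruhat edge, exactly when $N=0$. Here the same values lie between $v(k)$ and $v(l)$ in both orders.

If $v(k)>v(l)$, then $v(k)>a\ge v(l)$, so $\phi(v)-\phi(v')=(k,l)^\vee$. Since $\pair{\rho}{(k,l)^\vee}=l-k$, we have an edge, necessarily a quantum edge, exactly when $N=l-k-1$. Here every other value lies between $v(k)$ and $v(l)$ in exactly one of the two orders.
\end{proof}

Write $b_i:=w(i)$; from now on, entries are compared by $\vtl$. For $k<m$, let $k^+$ be the first position to the right of $k$ whose entry is larger than $b_k$. Then $k^+\le m$, and
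\begin{equation}\label{eq:nest}
i<k<i^+\quad\Longrightarrow\quad k^+\le i^+,
\end{equation}
because in this case $b_k\vtl b_i\vtl b_{i^+}$. For $1\le j\le m$, put
\[
C_j:=\{j,j^+,j^{++},\dots,m\},\qquad R_j:=\{k<j\mid k^+\ge j\}.
\]
These are the positions of the left-to-right maxima of $b_j,\dots,b_m$ and of the right-to-left maxima of $b_1,\dots,b_{j-1}$, respectively.

For a set $S=\{i_1<\dots<i_r=m\}$, let $w_S$ be obtained from $w$ by moving $b_{i_h}$ to position $i_{h+1}$ for each $h<r$, and moving $a$ to position $i_1$. Put
\[
x[S]:=w_St_{\xi+\phi(w)-\phi(w_S)},\qquad\text{so that } x[\{m\}]=x .
\]

\begin{lem}\label{lem:paths}
Let $1\le j\le m$.
\begin{enumerate}
\item[\rm(1)] We have $\ed(\bp_{m,j}(w))t_{\xi+\wt(\bp_{m,j}(w))}=x[C_j]$.
\item[\rm(2)] The set $\CA(w_{C_j},\Theta_j)$ consists of all subsets $A$ of $R_j$, and $(x[C_j])_A=x[A\cup C_j]$.
\end{enumerate}
\end{lem}

\begin{proof}
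(1) If $\min S=l$, then $w_S$ begins with $b_1,\dots,b_{l-1},a$. By Lemma~\ref{lem:edge}, the root $(k,l)$ labels an edge out of $w_S$ exactly when $k\in R_l$, and this edge takes $x[S]$ to $x[S\cup\{k\}]$. Suppose that $l\in C_j$ and $l>j$. The least $k\ge j$ in $R_l$ is the position of the largest of $b_j,\dots,b_{l-1}$, and this is the predecessor of $l$ in $C_j$. So the path adds the elements of $C_j$ to $\{m\}$ one at a time, in decreasing order.

(2) The $k$-th entry of $\Theta_j$ is $(k,j)$. As we just saw, the possible first steps from $x[C_j]$ are those with $k\in R_j$. Suppose that steps $k_1<\dots<k_h$ in $R_j$ have led to $x[S]$, where $S=\{k_1,\dots,k_h\}\cup C_j$. Then position $j$ of $w_S$ holds $b_{k_h}$. The positions strictly between $k_h$ and $j$ hold their original entries, all smaller than $b_{k_h}$. By Lemma~\ref{lem:edge}, a further step $k>k_h$ is possible exactly when $k\in R_j$, and it leads to $x[S\cup\{k\}]$.
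\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CF}]
For $1\le j\le m$, put
\[
T_j:=\sum_{A\subset\{k<j\,\mid\,k^+>j\}}(-1)^{|A|}F_\lambda(x[A\cup C_j]).
\]
In particular, $T_m=F_\lambda(x)$. We claim that
\begin{equation}\label{eq:tel}
(\sG_jF_\lambda)(x[C_j])=T_j-\sum_{k:\ k^+=j}T_k .
\end{equation}
By \eqref{eq:G} and Lemma~\ref{lem:paths}\,(2), the left-hand side is $\sum_{A\subset R_j}(-1)^{|A|}F_\lambda(x[A\cup C_j])$. The sets $A$ that contain no $k$ with $k^+=j$ contribute $T_j$. For any other $A$, the largest element $k$ of $A$ satisfies $k^+=j$, by \eqref{eq:nest}. Then $A\cup C_j=(A\setminus\{k\})\cup C_k$. Moreover, $A\setminus\{k\}$ is an arbitrary subset of $\{i\in R_j\mid i<k\}$, and this set equals $\{i<k\mid i^+>k\}$, again by \eqref{eq:nest}. So the sets with largest element $k$ contribute $-T_k$, which proves \eqref{eq:tel}.

Add \eqref{eq:tel} over $j=1,\dots,m$. Each $T_k$ with $k<m$ occurs once with each sign, so
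\[
F_\lambda(x)=\sum_{j=1}^m(\sG_jF_\lambda)(x[C_j]).
\]
Multiply by $e^{w\ve_m}$. Since $w\ve_m=w_{C_j}\ve_j$ for every $j$, the identity \eqref{eq:key2} turns the $j$-th term into $H_j(x[C_j])$. By Lemma~\ref{lem:paths}\,(1), this is the stated identity.

It remains to check the signs. Different $j$ give different weights $\lambda+\ve_j$. For a fixed $j$, the sign $(-1)^{|B|}$ in \eqref{eq:H} equals $(-1)^{\ell(\ed(B))-\ell(w_{C_j})}$, so it is determined by the index of the Demazure submodule. Hence no two terms cancel.
\end{proof}

\begin{exm}
Let $n=m=3$ and $x=w=s_1s_2s_1$, so that $(b_1,b_2,b_3)=(3,2,1)$ and $2\vtl3\vtl1$. Then $1^+=2^+=3$, which gives $C_1=\{1,3\}$ and $C_2=\{2,3\}$. We obtain
\[
e^{\ve_1}\gch V_w^-(\lambda)=H_3(w)+H_2(s_2s_1t_{\alpha_2^\vee})+H_1(t_{\alpha_1^\vee+\alpha_2^\vee}),
\]
in agreement with the first example in \cite[Section~4.4]{KNO}.
\end{exm}

\end{document}
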